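\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\Alt{{\rm Alt}}
\def\PSL{{\rm PSL}}
\def\PGL{{\rm PGL}}
\def\PSU{{\rm PSU}}
\def\PSp{{\rm PSp}}
\def\POm{{\rm P\Omega}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[$2$-arc-transitive graphs]{Sharp bounds for $2$-arc-transitive graphs of order $kp^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, if $p$ is a prime, $d>n+1$ and some $d$-valent $2$-arc-transitive graph has order $kp^n$, then $p\leq\max\{d^2-d+1,4k-1\}$. The condition on $d$ cannot be relaxed, and each term in the maximum is attained. This sharpens a theorem of Morgan, Swartz and Verret. We also find the exact threshold for arc-transitive graphs with any prescribed local action.
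\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite, simple and connected, $k$ and $n$ are positive integers and $p$ is a prime. A graph is \emph{$2$-arc-transitive} if its automorphism group is transitive on the ordered paths of length two.

Conder, Li and Poto\v{c}nik~\cite{CLP} showed that, for fixed $k$ and $d$, the number of $d$-valent $2$-arc-transitive graphs of order $kp^n$ is finite when $n=1$ and $d\geq3$, and when $n=2$ and $d\geq4$. Morgan, Swartz and Verret then dealt with all exponents.

\begin{theorem*}[{\cite[Theorem 1.1]{MSV}}]
For suitable functions $c$ and $g$, the existence of a $d$-valent $2$-arc-transitive graph of order $kp^n$ with $d>g(n)$ implies that $p\leq kc(d)$.
\end{theorem*}

Their $g(n)$ exceeds $n!$. Their $c(d)$ is the largest order of a vertex-stabiliser in a $d$-valent $2$-arc-transitive graph, and we keep this notation. It is finite by work of Trofimov and Weiss~\cite[Theorem 1.4]{TW}, and it is at least $d!(d-1)!$. We know of no later improvement. Our main theorem determines the best possible $g$ and replaces $kc(d)$ by a bound that is attained.

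\begin{theorem}\label{main}
Suppose that $d>n+1$ and that there is a $d$-valent $2$-arc-transitive graph of order $kp^n$. Then:
\begin{enumerate}
\item $p\leq\max\{d^2-d+1,\,4k-1\}$;
\item if $p$ does not divide $k$, then $p^2\leq 2kc(d)+1$.
\end{enumerate}
By contrast, if $d=n+1$, then there is such a graph of order $2p^n$ for every prime $p$.
\end{theorem}

Thus the least admissible function is $g(n)=n+1$, and with it one may use $d^2-d+1$ in place of $c(d)$. Both terms in (1) are attained, and the exponent $2$ in (2) cannot be increased; see Remark~\ref{sharp}.

Part (1) is a special case of a result on all arc-transitive graphs. Let $G$ be a vertex-transitive group of automorphisms of a graph $\Gamma$. The pair $(\Gamma,G)$ is \emph{locally-$L$} if a vertex-stabiliser $G_v$ induces the permutation group $L$ on the neighbourhood $\Gamma(v)$. For $L$ transitive of degree $d\geq2$, let $m(L)$ be the least degree of a non-trivial irreducible constituent of the complex permutation character. Note that $m(L)\leq d-1$, with equality if $L$ is $2$-transitive.

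\begin{theorem}\label{local}
Let $L$ be a transitive group of degree $d\geq2$. If $n<m(L)$ and $(\Gamma,G)$ is a locally-$L$ pair with $\Gamma$ of order $kp^n$, then $p\leq\max\{d^2-d+1,4k-1\}$. If $n=m(L)$, then such pairs exist with $k=2^d$ for infinitely many primes $p$.
\end{theorem}

The closest earlier results, \cite[Theorem 2]{CLP} and \cite[Theorem 2.4]{MSV}, require $L$ to be quasiprimitive and graph-restrictive (that is, $|G_v|$ must be bounded in terms of $L$). We need neither assumption, because of the following theorem.

\begin{theorem}\label{psoluble}
If $\Gamma$ is a vertex-transitive graph of valency $d\geq3$ and order $kp^n$, where $p>\max\{d^2-d+1,4k\}$, then $\Aut(\Gamma)$ is $p$-soluble.
\end{theorem}

The proofs split according to whether a chief factor of order divisible by $p$ is abelian. In the abelian case we study the action of $G_v$ on a $p$-group, as in \cite{CLP,MSV}, but we also use the stabiliser of an edge. This short argument, in Section~\ref{sec:key}, does not use the Classification of the Finite Simple Groups; together with the Sylow argument of \cite[Lemma 2.1]{MSV}, it already gives $g(n)=n+1$. The non-abelian case occupies Sections~\ref{sec:simple}--\ref{sec:large}. It does use the Classification, and is in the spirit of the work of Liebeck and Saxl~\cite{LS} on primitive groups of degree $kp$ with $k<p$. The theorems are deduced in Section~\ref{sec:proof}.

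\section{Preliminaries}

A group is \emph{involved} in $G$ if it is a quotient of a subgroup of $G$. For a non-abelian simple group $S$, we write $\mu(S)$ for the least index of a proper subgroup. The largest divisor of an integer $x$ coprime to $p$ is $x_{p'}$.

\subsection{Vertex-stabilisers and a key lemma}\label{sec:key}

The first lemma is folklore.

\begin{lemma}\label{stab}
Let $G$ be a vertex-transitive group of automorphisms of a $d$-valent graph, and let $v$ be a vertex.
\begin{enumerate}
\item No prime greater than $d$ divides $|G_v|$. If $d$ is prime, then $d^2\nmid|G_v|$.
\item If a non-abelian simple group $S$ is involved in $G_v$, then $\mu(S)\leq d$.
\end{enumerate}
\end{lemma}
\begin{proof}
List the vertices as $v=v_0,v_1,\ldots$, each one after the first being adjacent to an earlier one. Fixing $\Gamma(v_0),\Gamma(v_1),\ldots$ pointwise in turn gives a subnormal series of $G_v$. Its top factor embeds in $\Sym(d)$ and the others embed in $\Sym(d-1)$. This proves (1), and shows in (2) that $S$ is involved in $\Sym(d)$. Choose $Y\leq\Sym(d)$ minimal with $S$ as a quotient. The stabiliser in $Y$ of a moved point maps to a proper subgroup of $S$ of index at most $d$.
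\end{proof}

The key lemma rests on a fixed-point argument of the kind familiar for amalgams~\cite{Serre}.

\begin{lemma}\label{key}
Let $L$ be transitive of degree $d\geq2$, let $(\Gamma,G)$ be a locally-$L$ pair and let $p>d$. If $N/M$ is a chief factor of $G$ which is a $p$-group, and $p\nmid|G:N|$, then $|N/M|\geq p^{m(L)}$.
\end{lemma}
\begin{proof}
Let $V=N/M$, an $\FF_p$-space. By the Schur--Zassenhaus Theorem, $V$ has a complement in $G/M$. Acting on the cosets of this complement, $G$ induces a transitive group of affine transformations of $V$.

Let $\{u,v\}$ be an edge. By Lemma~\ref{stab}, and since $p$ is odd, the orders of $G_v$ and $G_{\{u,v\}}$ are coprime to $p$. Averaging over orbits, we find points $x,y\in V$ fixed by $G_v$ and $G_{\{u,v\}}$, respectively. As $\Gamma$ is connected and $G$ is arc-transitive, these two subgroups generate $G$. Hence $G_v$ does not fix $y$.

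Take $x$ as the origin, so that $G_v$ acts linearly. Since $G_{uv}$ fixes $y$, the span of the $G_v$-orbit of $y$ is a quotient of the permutation module $\FF_p^{\,\Gamma(v)}$, and $L$ acts non-trivially on it. As $p\nmid|L|$, the permutation module decomposes over $\overline{\FF}_p$ as it does over $\mathbb C$. Therefore $\dim V\geq m(L)$.
\end{proof}

The next examples show that Lemma~\ref{key} is sharp. Those in (1) are the well-known homological covers of dipoles (see~\cite{MMP} for such covers).

\begin{proposition}\label{examples}
Let $d\geq2$.
\begin{enumerate}
\item For every $p$, there is a $d$-valent $2$-arc-transitive graph of order $2p^{d-1}$.
\item If $L$ is transitive of degree $d$ and $p\equiv1\pmod{|L|}$, then there is a locally-$L$ pair whose graph has order $2^dp^{m(L)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $e_1,\ldots,e_d$ for a standard basis.

(1) The vertices are the vectors in $\FF_p^d$ with coordinate sum $0$ or $1$. Join each $x$ with sum $0$ to $x+e_1,\ldots,x+e_d$. This graph is connected. The translations by vectors with sum $0$, together with $x\mapsto e_1-x$, generate a vertex-transitive group of automorphisms. The coordinate permutations fix $0$ and induce $\Sym(d)$ on its neighbours.

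(2) Since $\FF_p$ is a splitting field for $L$, the permutation module has a non-trivial irreducible quotient $V$ of dimension $m(L)$. Let $w_i$ be the image of $e_i$ in $V$. In $\FF_2^d\times(V\rtimes\langle-1\rangle)$, let $t_i$ be the involution $(e_i,\ x\mapsto w_i-x)$, and let $R=\langle t_1,\ldots,t_d\rangle$. The group $L$ acts on $R$, permuting the $t_i$ naturally. The projection $R\to\FF_2^d$ is onto. Its kernel lies in $V$ and contains the translations $(t_it_j)^2$ by $\pm2(w_i-w_j)$. These span a non-zero submodule, so the kernel is $V$. Now take the Cayley graph of $R$ on $\{t_1,\ldots,t_d\}$, with the group $R\rtimes L$.
\end{proof}

\subsection{Subgroups of small index in simple groups}\label{sec:simple}

For a simple group of Lie type over $\FF_q$, let $r$ be the characteristic, $\ell$ the rank of the corresponding algebraic group and, in the classical case, $D$ the dimension of the natural module. We need the following facts about $\mu$, all contained in \cite[Table 4]{GMPS}.
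\begin{itemize}
\item $\mu(\PSL(D,q))=(q^D-1)/(q-1)$, except that $\mu(\PSL(4,2))=8$ and $\mu(\PSL(2,q))=5,7,6,11$ for $q=5,7,9,11$, respectively.
\item $\mu(\PSU(D,q))>q^{2D-4}$ for $D\geq3$, and $\mu(\PSU(3,q))>q^3$ for $q\neq5$.
\item $\mu>q^{2\ell-2}$ for symplectic and orthogonal groups with $\ell\geq2$, and $\mu(\PSp(4,q))>q^3$ for $q\geq4$.
\item $\mu>q^2$ for ${}^2B_2(q)$ and ${}^2G_2(q)$, and $\mu>q^{2\ell}$ for the other exceptional groups.
\end{itemize}

Part (1) of the next lemma is due to Dickson~\cite[II.8.27]{Huppert}. The rest is read off from \cite[Tables 8.3--8.6]{BHR}.

\begin{lemma}\label{lowrank}
\leavevmode
\begin{enumerate}
\item A proper subgroup of $\PSL(2,q)$ is one of the following:
\begin{enumerate}
\item a cyclic or dihedral group of order at most $2(q+1)/(2,q-1)$;
\item $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$;
\item $\PSL(2,q_0)$ or $\PGL(2,q_0)$, where $q_0\geq4$ and $q$ is a proper power of $q_0$;
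\item a group $E\rtimes C$ fixing a point of the projective line, where $E\neq1$ is an $r$-group semiregular on the other points and $|C|<|E|$.
\end{enumerate}
\item If $q\neq2,4$, the non-parabolic maximal subgroups of $\PSL(3,q)$ have order less than $q^4$.
\item If $q\neq2,3,5$, the non-parabolic maximal subgroups of $\PSU(3,q)$ have order less than $4q^4$. If $r\geq11$, every maximal subgroup $K$ of $\PSU(3,q)$ satisfies $|K|_{r'}\leq(q+1)(q^2-1)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{smallindex}
Let $K$ be a maximal subgroup of $T$.
\begin{enumerate}
\item Let $T=\PSL(D,q)$ with $D\geq4$ and $(D,q)\neq(4,2)$. If $|T:K|<q^{2D-4}$, then $K$ stabilises a subspace of dimension or codimension $1$. If $D$ is odd and $|T:K|<q^{2D-2}$, then $K$ stabilises a subspace of dimension or codimension $1$ or $2$.
\item Let $T=\PSU(D,q)$ with $D\geq5$ odd. If $|T:K|<q^{2D-2}$, then $K$ stabilises a $1$-space.
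\item Let $T=\PSp(4,q)$ with $q\geq4$. If $|T:K|<(q^2+1)^2/4$, then $K$ is parabolic.
\item Let $T$ be $\PSp(2\ell,q)$, $\POm(2\ell+1,q)$ or $\POm^-(2\ell,q)$, where $\ell\geq4$ is a power of $2$. If $|T:K|<(q^\ell+1)^2/4$, then $K$ stabilises a $1$-space, which is singular unless $T=\POm^-(2\ell,q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first treat the small dimensions using \cite[Chapter 8]{BHR}. The non-parabolic maximal subgroups of $\PSp(4,q)$ have index at least $q^2(q^2-1)/2$, which gives (3). Those of $\PSL(4,q)$ have index at least $q^2(q^3-1)/2>q^4$. In the groups
\[
\PSL(5,q),\quad \PSU(5,q),\quad \PSL(6,q),\quad \PSL(7,q),\quad \PSU(7,q),\quad \POm^-(8,q),
\]
the irreducible maximal subgroups have order less than $q^{14}$, $q^{14}$, $q^{23}$, $q^{30}$, $q^{30}$ and $q^{14}$, respectively, and hence index greater than $q^{2\ell}$.

In all the remaining cases, $D\geq8$ and the order formulae give $|T|>q^{8\ell}$. Burness~\cite{Burness} proved that a simple classical group has a base of size at most $4$ in every non-standard primitive action, so that $|T|\leq|T:K|^4$ for such an action. Since $|T:K|<q^{2\ell}$, our action is standard.

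Thus, outside (3), either $K$ is reducible, or $T$ is symplectic, $q$ is even and $K=\mathrm O^\pm(2\ell,q)$. The latter subgroups have index at least $q^\ell(q^\ell-1)/2>(q^\ell+1)^2/4$, as do the stabilisers of non-singular $1$-spaces in $\POm(2\ell+1,q)$. The stabiliser of a non-degenerate $j$-space with $2\leq j\leq D/2$ has index greater than $q^{2\ell}$. Finally, the stabiliser of a totally singular $j$-space has index greater than $q^b$, where $b$ is
\[
j(D-j),\quad j(2D-3j),\quad j(D-j)-\tbinom j2,\quad j(D-j)-\tbinom{j+1}2
\]
in the linear, unitary, symplectic and orthogonal cases, respectively. This leaves only the values of $j$ stated.
\end{proof}

\subsection{Non-abelian chief factors}\label{sec:chief}

Let $G$ be a vertex-transitive group of automorphisms of a graph $\Gamma$ of valency $d\geq3$ and order $kp^n$, where $p>d$ and $p\nmid k$. Suppose that $G$ has a chief factor $N/M\cong T^t$, where $T$ is non-abelian simple and $p$ divides $|T|$. Let $\pi_1,\ldots,\pi_t\colon N\to T$ be the projections and let $P$ be a Sylow $p$-subgroup of $T$.

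The image of $N_v$ in $T^t$ lies in the product of its projections, and $|N:N_v|$ divides $kp^n$. Hence
\begin{equation}\label{product}
\prod_{i=1}^t|T:\pi_i(N_v)|_{p'}\quad\text{divides } k.
\end{equation}
Fix any one of the projections, call it $\pi$, and put $H_v=\pi(N_v)$. This is a $p'$-group involved in $G_v$.

\emph{From now until the end of Section~\ref{sec:large}, we assume that}
\begin{equation}\label{hyp}
p>d^2-d+1\qquad\text{and}\qquad p>4k,
\end{equation}
and we seek a contradiction. Note that $p\geq11$ and, by \eqref{product},
\begin{equation}\label{index}
|T:H_v|\leq k|P|<p|P|/4.
\end{equation}

\begin{lemma}\label{tools}
\leavevmode
\begin{enumerate}
\item If $H_v\leq K<T$, then $p$ divides $|T:K|$. If also $p\nmid|K|$, then $|K:H_v|\,|T:K|_{p'}\leq k$.
\item Let $H\leq K$ be finite groups with $H$ involved in $G_v$, and let $S$ be a non-abelian composition factor of $K$. Then $S$ has a subgroup $J$, involved in $H$, such that $|S:J|$ divides $|K:H|$. In particular, if $|K:H|<\mu(S)$, then $S$ is involved in $G_v$ and $d\geq\mu(S)$.
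\item If $u$ and $v$ are adjacent, then $|H_v:H_u\cap H_v|\leq d$.
\item Let $T$ act on a set $\Omega$ without fixed points, and let $f$ be a map from the vertices to $\Omega$ with $f(v^x)=f(v)^{\pi(x)}$ for all $x\in N$. Then $f(\Gamma(v))$ is an $H_v$-invariant set of size at most $d$, and $f(u)\neq f(v)$ for some edge $\{u,v\}$.
\item If $q_0\geq4$, $p$ divides $q_0^4-1$ and $\PSL(2,q_0)$ is involved in $G_v$, then $(q_0,p,d)=(9,41,6)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{product}, since $T$ has no proper subgroup of index less than $p$. For (2), write $S=Y/Z$ with $Y$ subnormal in $K$, take $J=(H\cap Y)Z/Z$ and apply Lemma~\ref{stab}(2). Part (3) holds because $|N_v:N_{uv}|\leq d$. In (4), the first claim is clear, and the second follows from connectivity since $f$ is not constant.

In (5), we have $d^2-d+1<p\leq q_0^2+1$, so $\mu(\PSL(2,q_0))\leq d\leq q_0$. Hence $q_0=5,7,9,11$, with $d\geq5,7,6,11$ and $p\leq13,5,41,61$, respectively. Now apply \eqref{hyp}.
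\end{proof}

\begin{lemma}\label{lie}
The group $T$ does not involve $\Alt(p)$. It is of Lie type, and is not the Tits group.
\end{lemma}
\begin{proof}
By \eqref{product} and Lemma~\ref{stab}(1), no prime $s\neq p$ with $s>\max\{d,p/4\}$ divides $|T|$. Since $p>2d$, Bertrand's Postulate gives the first claim. In particular, $T$ is not alternating. If $T$ is sporadic or the Tits group, then the list of orders provides such a prime $s$. Take $s=5$ if $p\leq19$, $s=7$ if $p=23$, one of $11$ and $13$ if $29\leq p\leq37$, and $s=31$ if $p\geq41$.
\end{proof}

\begin{lemma}\label{defining}
The characteristic $r$ of $T$ is not $p$.
\end{lemma}
\begin{proof}
Suppose that $r=p$. If $T=\PSU(3,q)$, then Lemma~\ref{lowrank}(3) gives $k\geq(q^2-q+1)/3>p/4$, a contradiction. Otherwise $T$ has a parabolic subgroup $Q$ (possibly $T$ itself) with a composition factor $S=\PSL(2,q_1)$, where $q_1$ is a power of $p$. The indices $|Q:Q\cap H_v|\leq|T:H_v|$ both have $p$-part $|P|$, so $|Q:Q\cap H_v|_{p'}\leq k$. By Lemma~\ref{tools}(2), $S$ has a $p'$-subgroup $J$, involved in $G_v$, with $k\geq(q_1^2-1)/(2|J|)$.

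We apply Lemma~\ref{lowrank}(1). If $J$ is cyclic or dihedral, then $k\geq(p-1)/2$. If $|J|\leq24$, then $k\geq\lceil(p^2-1)/48\rceil>p/4$. Hence $J\cong\Alt(5)$, so $d\geq5$ and $p^2-1\leq120k<30p$. By \eqref{hyp}, $p\in\{23,29\}$ and $d=5$. A graph of odd valency has even order, so $k$ is even. Thus $k\geq6$ if $p=23$ and $k\geq8$ if $p=29$, contrary to $p>4k$.
\end{proof}

Let $e$ be the order of $q$ modulo $p$. Let $\Phi_e$ be the $e$th cyclotomic polynomial, of degree $\varphi(e)$. For $T$ classical, let $a$ be the multiplicity of $\Phi_e$ in the order polynomial of $T$.

\begin{lemma}\label{classical}
The group $T$ is classical, $a\varphi(e)\leq\ell$ and
\begin{equation}\label{cyclo}
|T:H_v|<\Phi_e(q)^{a+1}/4<q^{2a\varphi(e)}.
\end{equation}
\end{lemma}
\begin{proof}
If $T$ is ${}^2B_2(q)$ or ${}^2G_2(q)$, then $|P|$ divides one of $q\pm1$ and $q\pm\sqrt{rq}+1$. So $|P|<2q$, and \eqref{index} gives $|T:H_v|<q^2<\mu(T)$, which is impossible.

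For the other exceptional groups, define $a$ as in the classical case, using the polynomial of the overgroup $F_4(q)$ when $T={}^2F_4(q)$. In all cases the order formulae give $a\varphi(e)\leq\ell$. The prime $p$ divides $\Phi_i(q)$ only if $i/e$ is a power of $p$. If a factor $\Phi_i$ with $p\mid i$ occurred in the order polynomial then, as $p\geq11$, $T$ would be classical and would involve $\Alt(p)$. Hence $|P|$ divides $\Phi_e(q)^a$, and $p\leq\Phi_e(q)$. Since $\Phi_e(q)<2q^{\varphi(e)}$ (see \cite[Section 4]{PRS}), inequality \eqref{index} gives \eqref{cyclo}. In particular $\mu(T)<q^{2\ell}$, so $T$ is not exceptional.
\end{proof}

\subsection{Classical groups of dimension two and three}\label{sec:small}

\begin{lemma}\label{L2}
$T\neq\PSL(2,q)$.
\end{lemma}
\begin{proof}
Suppose otherwise. Then $p\leq q+1$ and $|T|_{p'}\geq q(q-1)$, so $|H_v|>4q(q-1)/p$. Since $p$ and $d^2-d+1$ are odd, $p-3\geq d(d-1)$. It follows that, for every vertex $v$,
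\[
|H_v|>2(q+1)\qquad\text{and}\qquad|H_v|>4(p-3)\geq4d(d-1).
\]
This excludes cases (a) and (b) of Lemma~\ref{lowrank}(1), as $\Alt(5)$ requires $d\geq5$.

Suppose that some $H_v$ is in case (c). The first inequality forces $q=q_0^2$, so $(q,p,d)=(81,41,6)$ by Lemma~\ref{tools}(5). Now $|T:\PGL(2,9)|=9\cdot41$ and $k\leq10$, so $k=9$. By \eqref{product}, $720$ divides $|H_w|$ for every vertex $w$. A point-stabiliser has order $3240$, so every $H_w$ is a maximal subgroup $\PGL(2,9)$. These subgroups are not all equal, so $H_u\neq H_w$ for some edge $\{u,w\}$. As $\PGL(2,9)\not\cong\Sym(6)$, each of its subgroups of index at most $6$ contains $\PSL(2,9)$. By Lemma~\ref{tools}(3), $H_u$ and $H_w$ have the same derived subgroup, and so both equal its normaliser, a contradiction.

Hence every $H_v$ is in case (d), and fixes a unique point $f(v)$. Take an edge with $f(u)\neq f(v)$ and write $H_v=E\rtimes C$. Lemma~\ref{tools}(4) gives $|E|\leq d$, so $|H_v|\leq d(d-1)$, a contradiction.
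\end{proof}

\begin{lemma}\label{U3}
$T\neq\PSU(3,q)$.
\end{lemma}
\begin{proof}
Suppose otherwise. Since $p\geq11$, we have $q\neq2,3,5$. If $p$ divides $q^2-1$, then $|T:H_v|<(q+1)^3/4<\mu(T)$. So $|P|$ divides $(q^2-q+1)/(3,q+1)$ and, by \eqref{index},
\[
|H_v|>\frac{4q^3(q^2-1)(q+1)}{q^2-q+1}>4q^4.
\]
By Lemma~\ref{lowrank}(3), $H_v$ fixes an isotropic point $f(v)$. The stabiliser of this point has order dividing $q^3(q^2-1)$, so a Sylow $r$-subgroup of $H_v$ has order greater than $q^2$. It is semiregular on the other isotropic points. Thus $f(v)$ is unique, and Lemma~\ref{tools}(4) gives $d>q^2>p$, a contradiction.
\end{proof}

The next case is the one responsible for the term $d^2-d+1$.

\begin{lemma}\label{L3}
$T\neq\PSL(3,q)$.
\end{lemma}
\begin{proof}
Suppose otherwise, and note that $q\neq2,4$. If $p$ divides $q^2-1$, then $|T:H_v|<(q+1)^3/4<q^3$ and $|T|>q^7$. If not, then $|P|$ divides $(q^2+q+1)/(3,q-1)$, and \eqref{index} gives $|H_v|>4q^3(q^2-1)(q-1)/(q^2+q+1)$. Either way $|H_v|>q^4$. By Lemma~\ref{lowrank}(2), the set $F(v)$ of points and lines of the projective plane fixed by $H_v$ is non-empty.

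Let $x\in F(v)$ and $K=T_x$. By Lemma~\ref{tools}(1), $p$ divides $q^2+q+1$. Hence $p\nmid|K|$ and
\[
d\leq q,\qquad|K:H_v|\leq k<q^2-1.
\]
Let $Q_x$ be the group of the $q^2$ elations with centre (or axis) $x$. We claim that $Q_x\leq H_v$. Suppose that $b=|Q_x:Q_x\cap H_v|>1$. Then $Q_xH_v$ permutes the $b-1$ non-trivial characters of $Q_x$ that are trivial on $Q_x\cap H_v$, whereas $K$ is transitive on all $q^2-1$ non-trivial characters. So
\[
|K:H_v|=b\,|K:Q_xH_v|\geq\frac{b(q^2-1)}{b-1},
\]
a contradiction. This proves the claim. In particular, $F(v)$ is a single element or a flag.

As $r^2$ divides $|G_v|$, Lemma~\ref{stab}(1) gives $r<d\leq q$. So $q$ is not prime. Also $q\neq9$, since otherwise $p=13$ and $d=3$. Therefore $\mu(\PSL(2,q))=q+1>d$, and $|K:H_v|\geq q+1$ by Lemma~\ref{tools}(2). This applies to each of the $t$ projections, so \eqref{product} forces $t=1$. Thus $G$ acts on $T=N/M$ by conjugation, hence on the set of points and lines, and $F$ is $G$-equivariant. In particular, $|F(v)|$ does not depend on $v$.

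Suppose first that $F(v)$ is a flag $\{x,y\}$. Then $H_v$ contains the Sylow $r$-subgroup $Q_xQ_y$. The orbits of this subgroup on the other flags have length at least $q$, and an orbit of length $q$ consists of flags through $x$ or of flags through $y$. By Lemma~\ref{tools}(4) and vertex-transitivity, $F(\Gamma(v))$ is an orbit of length $q$. So, for each $v$, there is an element $z(v)$ with $F(u)\cap F(v)=\{z(v)\}$ for all $u\in\Gamma(v)$. The map $z$ is equivariant and takes equal values at adjacent vertices, contradicting Lemma~\ref{tools}(4).

Hence there is an edge $\{u,v\}$ with $F(v)=\{x\}$, $F(u)=\{y\}$ and $x\neq y$. Put $A=H_v$ and $B=H_u$, so that $|y^A|\leq d\leq q$. By duality, assume that $x$ is a point. If $y$ is a point, then $y^{Q_x}$ consists of $q$ points on the line $xy$. So $y^A=y^{Q_x}$ and $A$ fixes that line, a contradiction. If $y$ is a line not through $x$, then $|y^{Q_x}|=q^2$, which is too large. Thus $x$ and $y$ are incident.

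Let $j=|Q_y:Q_y\cap A|$ and $j'=|Q_x:Q_x\cap B|$. By symmetry and duality, assume that $j\leq j'$. The group $Q_y/(Q_x\cap Q_y)$ is regular on the $q$ other lines through $x$, and $Q_x\leq A$. So $Q_y\cap A$ has orbits of length $q/j$ on these lines. Since $A$ does not fix $y$, we get $|A:A_y|\geq1+q/j$. Moreover, $A_y$ contains both $Q_x$ and $A\cap B$, so $|A_y:A\cap B|\geq j'$. By Lemma~\ref{tools}(3),
\[
d\geq|A:A\cap B|\geq(1+q/j)j'>q,
\]
a contradiction.
\end{proof}

\subsection{Classical groups of larger dimension}\label{sec:large}

Let $H=H_v$ and let $K$ be a maximal subgroup of $T$ containing $H$.

\begin{lemma}\label{LU}
$T$ is neither linear nor unitary.
\end{lemma}
\begin{proof}
Suppose otherwise, so that $D\geq4$ by Section~\ref{sec:small}. Let $\varepsilon=1$ in the linear case and $\varepsilon=-1$ in the unitary case. Let $e_0$ be the order of $\varepsilon q$ modulo $p$, so that $\varphi(e_0)=\varphi(e)$. If $e_0=1$, then $a=D-1$ and $q\geq10$, so $|T:H|<(q+1)^D/4<q^{2D-4}$. If $e_0\geq2$, then $a=\lfloor D/e_0\rfloor$, and $a\varphi(e_0)\leq D-2$ unless $e_0=D$ is prime. By \eqref{cyclo}, either
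\begin{itemize}
\item[(i)] $|T:H|<q^{2D-4}$, or
\item[(ii)] $D\geq5$ is prime, $e_0=D$ and $|T:H|<q^{2D-2}$.
\end{itemize}

Suppose that $T$ is unitary. The bound on $\mu(T)$ shows that (ii) holds, so $p\leq(q^D+1)/(q+1)<q^{D-1}$. By Lemma~\ref{smallindex}(2), $K$ stabilises a $1$-space, and hence $p\nmid|K|$. If this $1$-space is non-degenerate, then $q^{D-1}$ divides $|T:K|$ and $k>p$, a contradiction. So it is isotropic, and $|T:K|_{p'}\geq(q^{D-1}-1)/(q-1)>q^{D-2}$. Lemma~\ref{tools}(1) gives $|K:H|<q/4$. Hence $q\geq5$, and $K$ has a composition factor $S=\PSU(D-2,q)$ with $\mu(S)>q^{2D-8}\geq q^{D-3}$. By Lemma~\ref{tools}(2), $d>q^{D-3}$. Then $d^2-d+1>q^{2D-6}\geq q^{D-1}>p$, a contradiction.

So $T$ is linear. It is not $\PSL(4,2)$, as $p\geq11$. By Lemma~\ref{smallindex}(1) and duality, we may assume that $K$ stabilises a $j$-space, where $j=1$, or $j=2$ and (ii) holds. We claim that $e=D$. If not, then $j=1$, so $p$ divides $(q^D-1)/(q-1)$ and $e$ is a proper divisor of $D$. Now $(q^D-1)/(q^e-1)$ divides $|T:K|$ and is congruent to $D/e$ modulo $p$. It is coprime to $p$, because $D<p$ by Lemma~\ref{lie}. Hence $k\geq q^e+1>p$, a contradiction. Thus $e=D$, so $p\nmid|K|$ and $|K:H|\leq k$.

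If $D$ is composite, then $j=1$ and $p\leq\Phi_D(q)<2q^{D-2}$. The composition factor $\PSL(D-1,q)$ of $K$ has $\mu>q^{D-2}>k$. By Lemma~\ref{tools}(2), $d>q^{D-2}$, and so $d^2-d+1>p$, a contradiction.

Hence $D\geq5$ is prime, $p\leq(q^D-1)/(q-1)$ and $k<q^{D-1}/2$. Let $S_0=\PSL(D-2,q)$, so that $\mu(S_0)=(q^{D-2}-1)/(q-1)\geq q^2+q+1$. We show that $d\geq\mu(S_0)$. If $j=2$, then $|T:K|_{p'}\geq(q^{D-1}-1)/(q^2-1)>q^{D-3}$. So $|K:H|<q^2/2$, and Lemma~\ref{tools}(2) applies. If $j=1$, then Lemma~\ref{tools}(2) gives a subgroup $J$ of $S=\PSL(D-1,q)$, involved in $H$, with $|S:J|<q^{D-1}/2$. If $J=S$, then $S_0$ is involved in $H$ and we are done. Otherwise $S\neq\PSL(4,2)$ and, by Lemma~\ref{smallindex}(1), $J$ lies in the stabiliser in $S$ of a point or hyperplane. Its index in this stabiliser is less than $q/2$, and Lemma~\ref{tools}(2) applies again. It follows that
\[
d^2-d+1\geq\frac{q^{D-2}-1}{q-1}(q^2+q)+1\geq\frac{q^D-1}{q-1}\geq p,
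\]
a contradiction.
\end{proof}

\begin{lemma}\label{SO}
$T$ is neither symplectic nor orthogonal.
\end{lemma}
\begin{proof}
Suppose otherwise. By the standard isomorphisms and Lemma~\ref{LU}, we may assume that $T$ is symplectic with $\ell\geq2$ or orthogonal with $\ell\geq3$. Since $\mu(T)>q^{2\ell-2}$, Lemma~\ref{classical} gives $a\varphi(e)=\ell$. Let $j=e$ if $e$ is odd and $j=e/2$ otherwise. Then $aj\leq\ell$ and $\varphi(e)\leq j$. Hence equality holds in both, and $e$ is a power of $2$.

Put $y=q^j$. Then $11\leq p\leq\Phi_e(q)\leq y+1$, and \eqref{cyclo} gives $|T:H|<(y+1)^{a+1}/4$. Suppose that $a\geq2$. As $y\geq10$, this bound is less than $y^{2a-1}$, and less than $y^{2a-2}$ if $a\geq3$. So $|T:H|<q^{2\ell-2}$ if $j\geq2$ or $a\geq3$, and otherwise $\ell=2$ and $|T:H|<q^3$. Both contradict the bounds on $\mu(T)$.

Hence $a=1$, $\ell$ is a power of $2$ and $e=2\ell$. In particular, $T\neq\POm^+(2\ell,q)$, $p$ divides $q^\ell+1$ and $|T:H|<(q^\ell+1)^2/4$. Thus $K$ is as in Lemma~\ref{smallindex}(3) or (4), and $p\nmid|K|$.

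If $\ell\geq4$, then $K$ has a symplectic or orthogonal composition factor $S$ of rank $\ell-1$ over $\FF_q$. Now $\mu(S)>q^{2\ell-4}\geq q^\ell$, so $\mu(S)\geq p>|K:H|$. Lemma~\ref{tools}(2) gives $d\geq p$, a contradiction.

If $\ell=2$, then $q\geq4$ and $|T:K|=(q+1)(q^2+1)$. So $|K:H|\leq k/(q+1)<q/4<\mu(\PSL(2,q))$. By parts (2) and (5) of Lemma~\ref{tools}, $q=9$ and $p=41$. But then $k\geq|T:K|_{p'}=20$, contrary to \eqref{hyp}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{psoluble}]
If $G=\Aut(\Gamma)$ is not $p$-soluble, then it has a chief factor as in Section~\ref{sec:chief}, and \eqref{hyp} holds. The group $T$ is classical by Lemma~\ref{classical}, which contradicts Lemmas~\ref{LU} and~\ref{SO}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Suppose that $n<m(L)$, so that $d\geq3$, and that $p$ exceeds the stated bound. Then $p>4k$, and $G$ is $p$-soluble by Theorem~\ref{psoluble}. As $p\nmid k|G_v|$, a Sylow $p$-subgroup of $G$ has order $p^n$. In a chief series of $G$, the highest factor of order divisible by $p$ satisfies the hypothesis of Lemma~\ref{key}. So $n\geq m(L)$, a contradiction. The second assertion follows from Proposition~\ref{examples}(2) and Dirichlet's Theorem.
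\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Gamma$ be the graph and let $G=\Aut(\Gamma)$. The local action $L$ is $2$-transitive, so $m(L)=d-1>n$, and (1) follows from Theorem~\ref{local}. The last assertion is Proposition~\ref{examples}(1).

For (2), we may assume that $p>d$, since $d^2\leq2\,d!\leq2c(d)$. By Lemma~\ref{key}, the highest factor of order divisible by $p$ in a chief series of $G$ is non-abelian, say $T^t$. Statement \eqref{product}, which does not depend on \eqref{hyp}, gives $|T|_{p'}\leq kc(d)$. It remains to show that $|T|_{p'}\geq(p^2-1)/2$.

Let $P$ be a Sylow $p$-subgroup of $T$. By~\cite{MZ}, $P$ meets one of its conjugates trivially, so $|T|_{p'}\geq|P|$. This suffices unless $|P|=p$. In that case, a theorem of Brauer and Reynolds~\cite{BR} states that either $|T|\geq p^3$, or $T$ is $\PSL(2,p)$ or $\PSL(2,p-1)$. Since $p\geq5$, the inequality holds in each case.
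\end{proof}

\begin{remark}\label{sharp}
The following examples show in what sense Theorem~\ref{main} is sharp.

The incidence graph of the Desarguesian projective plane of order $d-1$ is $2$-arc-transitive, of valency $d$ and order $2(d^2-d+1)$. So the term $d^2-d+1$ is attained, with $k=2$ and $n=1$, whenever it is prime and $d-1$ is a prime power; for instance, when $d=3,4,6,9,18$.

Let $p\equiv\pm1\pmod{10}$ and $p\equiv\pm1\pmod8$. Then $\PSL(2,p)$ has a maximal subgroup $\Alt(5)$, whose subgroup $\Alt(4)$ has normaliser $\Sym(4)$. The corresponding coset graph is $5$-valent and $2$-arc-transitive, of order $kp$ with $p^2=120k+1$. Hence the exponent in (2) is optimal. For $p=31$ we get $k=8$ and $p=4k-1>d^2-d+1$, so the second term in (1) is attained.

Finally, writing $2p^{d-1}=(2p)p^{d-2}$ in Proposition~\ref{examples}(1) shows that, when $p$ may divide $k$, no bound sublinear in $k$ is possible.
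\end{remark}

\begin{remark}
We do not claim that the constant $2c(d)$ in Theorem~\ref{main}(2) is optimal, nor that the bound in (1) is attained for every $k$ and $d$. Also, although $g(n)=n+1$ is the exact threshold, we have not determined which individual pairs $(n,d)$ with $d\leq n$ give infinitely many graphs.
\end{remark}

\end{document}
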